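\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal regularity in the eigenvalue formula for geometric measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalue formula of Liv\v sic--Sinai and Pinto--Rand decides whether a
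hyperbolic diffeomorphism with H\"older derivative has an invariant probability
measure absolutely continuous with respect to Hausdorff measure. We find all
moduli of continuity $\omega$ of the derivative for which each implication in
this criterion is true. For basic sets on surfaces the criterion holds exactly
when $\omega$ is Dini. For transitive Anosov diffeomorphisms it holds exactly
when $\int_0^1\omega(t)^2\log(1/t)\,dt/t<\infty$. This range extends beyond the
Dini class, to moduli for which bounded distortion and Liv\v sic's theorem both
fail. A third, weaker condition governs the necessity of the formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{modulus} is a continuous, non-decreasing, concave function
$\omega:[0,\infty)\to[0,\infty)$ whose only zero is $0$. By a
\emph{$C^{1,\omega}$ hyperbolic diffeomorphism} we mean a pair $(f,\Lambda)$ in
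which
\begin{enumerate}
\item $f$ is a $C^1$ diffeomorphism of a closed connected Riemannian manifold
$M$, and a multiple of $\omega$ is a modulus of continuity for $Df$;
\item $\Lambda$ is an infinite, compact, transitive hyperbolic set with local
product structure; and
\item either $M$ is a surface, or $\Lambda=M$.
\end{enumerate}
For a point $x\in\Lambda$ of period $p$ and $\iota\in\{s,u\}$, put
$\lambda_\iota(x)=|\det (Df^p|E^\iota_x)|$. On a surface, $\delta_s$ and
$\delta_u$ are the Hausdorff dimensions of the local stable and unstable slices
of $\Lambda$, and the Hausdorff measure on $\Lambda$ is taken in dimension
$\delta_s+\delta_u$. In the Anosov case $\Lambda=M$, whatever the dimension, we
put $\delta_s=\delta_u=1$, and the Hausdorff measure is the volume. A
\emph{geometric measure} is an invariant probability measure on $\Lambda$ that
is absolutely continuous with respect to the Hausdorff measure.

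When $Df$ is H\"older continuous, a geometric measure exists if, and only if,
the \emph{eigenvalue formula}
\begin{equation}\label{formula}
\lambda_s(x)^{\delta_s}\lambda_u(x)^{\delta_u}=1
\qquad\text{for every periodic point }x\in\Lambda
\end{equation}
holds. For Anosov diffeomorphisms this goes back to A.~N.~Liv\v sic and
Ja.~G.~Sinai \cite{LS}. For basic sets on surfaces it is Theorem 1.1 of
A.~A.~Pinto and D.~A.~Rand \cite{PR}. We replace the H\"older hypothesis by the
optimal one, separately for each implication. Three conditions appear:
\begin{gather*}
\int_0^1\omega(t)\,\frac{dt}{t}<\infty ,\tag{D}\\
\int_0^1\omega(t)^2\log\frac1t\,\frac{dt}{t}<\infty ,\tag{Q}\\
\liminf_{r\to0}\ \frac{1}{\log\log(1/r)}\int_r^1\omega(t)\,\frac{dt}{t}=0 .\tag{L}
\end{gather*}
The first is the Dini condition, and each implies the next. If, near $0$,
$$
\omega(t)=\Big(\log\frac1t\Big)^{-1}\Big(\log\log\frac1t\Big)^{-\gamma},
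$$
then they read $\gamma>1$, $\gamma>1/2$ and $\gamma>0$, respectively.

The classical construction of the measure for an Anosov diffeomorphism writes
$\log|\det Df|$ as a continuous coboundary. Liv\v sic observed that his theorem
on coboundaries needs only (D); see \cite{Bousch1} and the account in \cite{JZ}.
Condition (D) is also the hypothesis in the work on SRB measures of
H.~Boukhecham \cite{Bouk} and of N.~Ding, S.~Gan and Y.~Tong \cite{DGT}.
O.~Jenkinson and H.~Zhao \cite{JZ} have recently shown that Liv\v sic's theorem
fails, on every infinite basic set, for every modulus that is not Dini. Our main
result is that the invariant measure survives beyond this point.

\begin{theorem}[Anosov diffeomorphisms]\label{thmQ}
For a modulus $\omega$, the following are equivalent:
\begin{enumerate}
\item $\omega$ satisfies \textup{(Q)}.
\item Every transitive $C^{1,\omega}$ Anosov diffeomorphism satisfying
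\eqref{formula}, in any dimension, has a geometric measure.
\item Every $C^{1,\omega}$ Anosov diffeomorphism of $\T^2$ satisfying
\eqref{formula} has a geometric measure.
\end{enumerate}
Under \textup{(Q)} and \eqref{formula} the geometric measure is unique and
ergodic. Its density $h$ satisfies $h,1/h\in L^q$ for every $q<\infty$.
\end{theorem}

Z.~Kosloff \cite{Kos} constructed conservative $C^1$ Anosov diffeomorphisms of
$\T^2$ with no absolutely continuous invariant measure, by conjugating a linear
map along its unstable leaves. Our proof that (iii) implies (i) uses a conjugacy
of the same kind, built from a Riesz product so that the modulus can be
prescribed.

Once basic sets with gaps are allowed, the answer changes.

\begin{theorem}[Basic sets on surfaces]\label{thmD}
If $\omega$ satisfies \textup{(D)}, then every $C^{1,\omega}$ hyperbolic
diffeomorphism of a surface satisfying \eqref{formula} has a geometric measure,
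with density bounded away from $0$ and $\infty$. If $\omega$ does not satisfy
\textup{(D)}, then some $C^{1,\omega}$ Smale horseshoe satisfies \eqref{formula}
and has no geometric measure.
\end{theorem}

The first half of this theorem is a routine application of R.~Bowen's theory of
equilibrium states \cite{Bowen74}.

Condition (L) says that distortion grows more slowly than a logarithm along a
subsequence. R.~Pavlov \cite{Pav} proved uniqueness of equilibrium states under
such a condition; see also H.~Berbee \cite{Ber}. It turns out to be exactly what
the other implication requires.

\begin{theorem}[Necessity of the eigenvalue formula]\label{thmL}
If $\omega$ satisfies \textup{(L)}, then every $C^{1,\omega}$ hyperbolic
diffeomorphism with a geometric measure satisfies \eqref{formula}. If $\omega$
does not satisfy \textup{(L)}, then some $C^{1,\omega}$ Anosov diffeomorphism of
$\T^2$ has a geometric measure and violates \eqref{formula}.
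\end{theorem}

The examples in Theorems \ref{thmD} and \ref{thmL} adapt Bowen's horseshoe of
positive measure \cite{Bowen75} and its embedding in an Anosov diffeomorphism by
C.~Robinson and L.-S.~Young \cite{RY}.

\begin{corollary}\label{cor}
The equivalence between \eqref{formula} and the existence of a geometric measure
holds
\begin{enumerate}
\item for all $C^{1,\omega}$ hyperbolic diffeomorphisms of surfaces if, and only
if, $\omega$ satisfies \textup{(D)};
\item for all transitive $C^{1,\omega}$ Anosov diffeomorphisms if, and only if,
$\omega$ satisfies \textup{(Q)}.
\end{enumerate}
\end{corollary}

\begin{remark}
The horseshoe in Theorem \ref{thmD} has zero Hausdorff measure. We do not
determine the threshold under the added assumption that this measure is positive
and finite, nor for codimension one attractors taken on their own.
\end{remark}

\subsection{Almost invariant volumes}
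Without (D) we have neither bounded distortion nor absolutely continuous
holonomies at our disposal, so Theorem \ref{thmQ} is proved one scale at a time.
In \S\ref{svol}, formula \eqref{formula} yields volumes $m_N$ that are nearly
uniform at scales well below $e^{-N}$ and are invariant up to an error of order
$\omega(e^{-cN})$. Along a geometric sequence $N_j$, consecutive volumes differ
by a factor $\exp(O(a_j))$, where $a_j=N_j\omega(e^{-cN_j})$. Condition (D) means
that $\sum a_j<\infty$, and (Q) means that $\sum a_j^2<\infty$.

In \S\ref{sren}, a renormalisation argument shows that $m_N$ mixes at its own
scale in time $O(N)$. In \S\ref{sden}, we deduce that the factors belonging to
distant scales are almost independent. Square summability then controls their
product, as in Kakutani's theorem on product measures \cite{Kak}. The examples
occupy \S\ref{sreal}, and \S\ref{sfinal} assembles the proofs of the statements
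above.

\section{Hyperbolic diffeomorphisms}\label{shyp}

This section fixes notation and collects the standard results that we use. For
background see \cite{BowenLN,KH}. Replacing $f$ by an iterate and $\Lambda$ by
one of its mixing components affects neither \eqref{formula} nor the existence
of a geometric measure, so we assume that $f|\Lambda$ is topologically mixing.
When $\Lambda=M$ this is automatic.

\subsection{Moduli}
The letters $C$ and $c$ denote positive constants that may change from line to
line, and $a\asymp b$ means $c\le a/b\le C$. Put $\omega_n=\omega(e^{-n})$ for
real $n\ge0$, and $W_n=\sum_{k=0}^n\omega_k$. By concavity $\omega(t)/t$ is
non-increasing. Hence
\begin{equation}\label{conc}
\omega(t)\le\omega_n(1+e^nt),\qquad \omega_n\ge\omega_0e^{-n}.
\end{equation}
Also $W_{2n}\le2W_n$ and $W_n=o(n)$. Conditions (D), (Q) and (L) are equivalent,
respectively, to
$$
\sup_n W_n<\infty,\qquad \sum_n n\omega_n^2<\infty,\qquad
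\liminf_{n\to\infty}\frac{W_n}{\log n}=0 .
$$
Since $\omega_n$ is monotone, each of (D) and (Q) implies $n\omega_n\to0$.

\subsection{Stable and unstable Jacobians}
Fix $\theta\in(0,1)$ that bounds the rates of contraction, along leaves and in
the cone fields, for all diffeomorphisms $C^1$ close to $f$. On the union of the
local unstable leaves of $\Lambda$ put $\psi_u=-\log|\det (Df|E^u)|$, where $E^u$
is the tangent space of the leaf. On the local stable leaves put
$\psi_s=\log|\det (Df|E^s)|$. Thus \eqref{formula} says that $\delta_u\psi_u$ and
$\delta_s\psi_s$ have the same sum over each periodic orbit. We write
$S_n\psi=\sum_{i=0}^{n-1}\psi\circ f^i$ and $S_n^-\psi=\sum_{i=1}^n\psi\circ f^{-i}$.

\begin{lemma}\label{lmod}
There is $\beta\in(0,1/2]$ such that, for $\iota\in\{s,u\}$ and $r=d(x,y)$,
$$
|\psi_\iota(x)-\psi_\iota(y)|\le C\big(\omega(r^{1/2})+r^\beta\big).
$$
If $\Lambda=M$, this holds with uniform $C$ and $\beta$ for all $g$ in a $C^1$
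neighbourhood of $f$, with $\omega$ replaced by any common modulus of continuity
of $Dg$ and $Dg^{-1}$.
\end{lemma}

\begin{proof}
The backward orbits of $x$ and $y$ stay $r^{1/2}$-close for
$n=\lfloor c\log(1/r)\rfloor$ steps. The derivative acts as a uniform contraction
on the subspaces in the unstable cones. Moving the base point by $r^{1/2}$
changes this action by at most $C\omega(r^{1/2})$. So the distance between
$E^u_x$ and $E^u_y$ is at most $C\theta^n+C\omega(r^{1/2})$, which gives the
estimate for $\psi_u$. For $\psi_s$, use $f^{-1}$. The constants depend only on
the cone fields and on $C^1$ bounds.
\end{proof}

Fix a small $\eps_0>0$. If $x,y\in\Lambda$ and $d(f^ix,f^iy)\le\eps_0$ for
$0\le i<n$, then $d(f^ix,f^iy)\le C\theta^{\min(i,n-i)}$. By Lemma \ref{lmod},
\begin{equation}\label{dist}
|S_n\psi_\iota(x)-S_n\psi_\iota(y)|\le CW_n .
\end{equation}

\subsection{Shadowing}
We use specification and shadowing in the following forms, where $0<r<1/2$.
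\begin{enumerate}
\item[(S1)] Given $x,y\in\Lambda$ and $n\ge C\log(1/r)$, there is $z\in\Lambda$
with $d(z,x)<r$ and $d(f^nz,y)<r$.
\item[(S2)] Given $x\in\Lambda$ and $n\ge1$, there is a point $p\in\Lambda$ with
a period between $n$ and $n+C\log(1/r)$ such that $d(f^ip,f^ix)<r$ for $0\le i<n$.
\item[(S3)] There is $\xi_0>0$ with the following property. If
$(x_i)_{i\in\mathbb Z/n}$ is a closed chain in $\Lambda$ whose jumps
$\xi_i=d(fx_i,x_{i+1})$ are at most $\xi_0$, then
$\sum d(x_i,f^ip)\le C\sum\xi_i$ for some $p=f^np$.
\end{enumerate}
For the bound in (S3), let $p$ be given by the shadowing lemma and put
$z_i=\exp_{f^ip}^{-1}x_i$. Then $|z_{i+1}-Df\,z_i|\le C\xi_i+o(|z_i|)$, and by
hyperbolicity $\sum|z_i|\le C\sum|z_{i+1}-Df\,z_i|$.

\subsection{Markings and pressure}
A Markov partition of diameter less than $\eps_0$ gives a mixing subshift of
finite type $\Theta$ and a finite-to-one marking $\pi:\Theta\to\Lambda$.
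Invariant measures and periodic orbits lift to $\Theta$, and $\pi$ preserves
entropy and the pressure $P$. The following results require only that $f$ be $C^1$.
\begin{enumerate}
\item[(P1)] (McCluskey and Manning \cite{MM}.) On a surface,
$P(\delta_u\psi_u)=P(\delta_s\psi_s)=0$.
\item[(P2)] If $\Lambda=M$, every invariant probability measure $\mu$ satisfies
$h_\mu(f)\le-\int\psi_\iota\,d\mu$ for $\iota=s,u$ (Ruelle's inequality).
Equality holds if $\mu$ is absolutely continuous (Sun and Tian \cite{ST}, applied
to $f$ and to $f^{-1}$).
\item[(P3)] (Bowen \cite{Bowen74}; see \cite[\S20.3]{KH}.) Let $\psi$ be
continuous on $\Lambda$ with $P(\psi)=0$, and suppose that it satisfies
\eqref{dist} with a constant on the right. Then there is an invariant probability
measure $\mu$ such that, uniformly in $x\in\Lambda$ and $n$,
$$
\mu\{y:d(f^ix,f^iy)\le\eps_0\text{ for }0\le i\le n\}\asymp e^{S_n\psi(x)} .
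$$
\end{enumerate}

\subsection{Distances in $\Lambda$}
Let $M$ be a surface. For $x\in\Lambda$, let $B_{k,n}(x)$ be the set of
$y\in\Lambda$ with $d(f^ix,f^iy)\le\eps_0$ for $-k\le i\le n$. Given such a $y$,
let $z$ be the intersection of the local unstable leaf of $x$ with the local
stable leaf of $y$. Then
\begin{equation}\label{size}
\begin{gathered}
d(x,y)\asymp d(x,z)+d(z,y),\\
d(x,z)=e^{S_n\psi_u(x)+O(W_n)}d(f^nx,f^nz),\qquad
d(z,y)=e^{S^-_k\psi_s(x)+O(W_k)}d(f^{-k}z,f^{-k}y).
\end{gathered}
\end{equation}
The first relation is transversality. The others follow from the mean value
theorem, because the proof of \eqref{dist} also applies along the arcs from $x$
to $z$ and from $z$ to $y$.

\section{Equilibrium states}

Here we show that a geometric measure forces \eqref{formula} under (L), and that
on a surface \eqref{formula} produces a geometric measure under (D).

\subsection{Geometric measures as equilibrium states}

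\begin{lemma}\label{leq}
If $\mu$ is a geometric measure, then $\delta_u\psi_u$ and $\delta_s\psi_s$ have
pressure zero, and $\mu$ is an equilibrium state for both.
\end{lemma}

\begin{proof}
If $\Lambda=M$, this is (P2). Otherwise lift $\mu$ to an invariant measure $\nu$
on $\Theta$. To each ergodic component of $\nu$ attach its entropy $h$ and the
integrals $\chi_\iota>0$ of $-\psi_\iota\circ\pi$. By (P1),
$h\le\delta_\iota\chi_\iota$. Suppose that one of these two inequalities is
strict for a set of components of positive measure. Then the essential range of
$(h,\chi_u,\chi_s)$ contains a triple with
$h/\chi_u+h/\chi_s<\delta_u+\delta_s$. Fix it, and let $\gamma>0$.

By the theorems of Shannon--McMillan--Breiman, Birkhoff and Egorov, there is a
compact set $Y$ with $\nu(Y)>0$ and the following properties for all large $n$.
It meets at most $e^{(h+\gamma)n}$ cylinders on the coordinates $[0,n]$, and at
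most as many on $[-n,0]$. On $\pi Y$ we have $S_n\psi_u\le-n(\chi_u-\gamma)$ and
$S^-_n\psi_s\le-n(\chi_s-\gamma)$. Cover $\pi Y$ by the images of cylinders on
$[-k,n]$, with $k=\lceil n\chi_u/\chi_s\rceil$. By \eqref{size} and $W_n=o(n)$,
the dimension of $\pi Y$ is at most $h/\chi_u+h/\chi_s+O(\gamma)$. For small
$\gamma$ this set has zero Hausdorff measure, although $\mu(\pi Y)>0$.
\end{proof}

\subsection{Potentials with a common equilibrium state}
The entropy inequality at the end of the next proof is the one used in
\cite{Bowen74,Pav} to prove uniqueness.

\begin{lemma}\label{lcommon}
Assume \textup{(L)}. Let $\varphi_1,\varphi_2$ be continuous functions on
$\Theta$ of pressure zero, whose sums $S_n\varphi_j$ oscillate by at most $CW_n$
on cylinders of length $n$. If they have a common equilibrium state $\nu$, then
they have the same sum over each periodic orbit.
\end{lemma}

\begin{proof}
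For a word $w$ of length $T$, put $z_j(w)=\exp\sup_{[w]}S_T\varphi_j$, and extend
$z_j$ additively to sets of words. Any two words can be joined through a
connecting word of a fixed length $r$. So the total weight $Z_T$ of the words of
length $T$ satisfies $Z_{k(T+r)}\ge(e^{-CW_T}Z_T)^k$. As the pressure is zero,
$Z_T\le e^{CW_T}$ for both potentials.

Suppose that the averages of $\varphi_1$ and $\varphi_2$ over a periodic orbit
are $-\alpha_1<-\alpha_2\le0$, and fix $\alpha\in(\alpha_2,\alpha_1)$. Let
$T\to\infty$ along a sequence with $W_T=o(\log T)$. Let $v$ be a word made of
whole periods of this orbit, of length $n=\alpha^{-1}\log T+O(1)$. Divide the
words of length $T$ into the set $\cA$ of those containing $v$ and its complement
$\cA^c$. Summing over the position of $v$ gives
$$
z_1(\cA)\le Te^{-\alpha_1n+CW_T}=T^{1-\alpha_1/\alpha+o(1)} .
$$

Given $w\in\cA^c$ and $0<i<T$, insert $v$, with a connecting word on each side,
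after the $i$th letter of $w$. The new word $w'$ has length $T+n+2r$, and
$z_2(w')\ge z_2(w)e^{-\alpha_2n-CW_T}$. The first occurrence of $v$ in $w'$ ends
after the $i$th letter and starts no later than the inserted copy. Hence the map
$(w,i)\mapsto w'$ is at most $(n+r)$-to-one, and
$$
z_2(\cA^c)\le\frac{n+r}{T-1}\,e^{\alpha_2n+CW_T}=T^{\alpha_2/\alpha-1+o(1)} .
$$

Thus, for $j=1$ or $2$, some set $\cF$ of words of length $T$ has
$\nu(\cF)\ge1/2$ and $z_j(\cF)\le T^{-c}$. Since $\nu$ is an equilibrium state
for $\varphi_j$, Jensen's inequality gives
\begin{align*}
0\le\sum_w\nu[w]\log\frac{z_j(w)}{\nu[w]}
&\le\nu(\cF)\log z_j(\cF)+\nu(\cF^c)\log z_j(\cF^c)+\log2\\
&\le-\tfrac c2\log T+CW_T+\log 2 .
\end{align*}
This is impossible for large $T$ in our sequence.
\end{proof}

\subsection{Dini moduli}

\begin{lemma}\label{ldini}
Let $M$ be a surface, and assume \textup{(D)} and \eqref{formula}. There is an
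invariant probability measure $\mu$ on $\Lambda$ with
$\mu(B(x,r))\asymp r^{\delta_s+\delta_u}$ for all $x\in\Lambda$ and $0<r<1$.
\end{lemma}

\begin{proof}
The sequence $W_n$ is bounded. By (S2), \eqref{dist} and \eqref{formula}, so are
the sums $S_n(\delta_u\psi_u-\delta_s\psi_s)$. Let $\mu$ be given by (P3) for
$\delta_u\psi_u$. Let $n$ and $k$ be the least integers with
$S_n\psi_u(x)\le\log r$ and $S^-_k\psi_s(x)\le\log r$. By invariance,
$$
\mu(B_{k,n}(x))\asymp e^{\delta_uS_n\psi_u(x)+\delta_uS_k^-\psi_u(x)}
\asymp e^{\delta_uS_n\psi_u(x)+\delta_sS_k^-\psi_s(x)}\asymp r^{\delta_u+\delta_s}.
$$
By \eqref{size}, $B_{k,n}(x)\subset B(x,Cr)$. Conversely, let $y\in\Lambda$ be
very close to $x$, and take $n'\le n$ and $k'\le k$ maximal with
$y\in B_{k',n'}(x)$. Suppose that $n'<n$. Then $d(f^{n'}x,f^{n'}y)\ge c$, while
the point $z$ of \eqref{size} has $d(f^{n'}z,f^{n'}y)\le Cd(x,y)$. So
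$d(f^{n'}x,f^{n'}z)\ge c/2$, and \eqref{size} gives $d(x,y)\ge c'r$. The case
$k'<k$ is symmetric. Hence $\Lambda\cap B(x,cr)\subset B_{k,n}(x)$ for small $c$,
and the lemma follows.
\end{proof}

\section{Almost invariant volumes}\label{svol}

From here to the end of \S\ref{sden}, $f$ is a transitive Anosov diffeomorphism
satisfying \eqref{formula}, and $\omega$ satisfies (Q). Let $m$ be the normalised
volume and $\phi=\log|\det Df|$. The sums of $\phi$ over periodic orbits vanish.
The logarithm of the Jacobian of $f$ with respect to $e^Vm$ is $\phi+V\circ f-V$,
and in this section we make it small while controlling $V$.

\begin{lemma}\label{lvol}
There is $c_0\in(0,1]$ with the following property. Put $\eps_N=\omega_{c_0N}$.
For each large integer $N$ there is a probability measure $m_N=e^{V_N}m$ such that
\begin{enumerate}
\item $\Lip(V_N)\le e^N$;
\item $|\phi+V_N\circ f-V_N|\le C\eps_N$;
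\item for each $b>1$ there is $C_b$ with $|V_{N'}-V_N|\le C_bN\eps_N$ whenever
$N\le N'\le bN$.
\end{enumerate}
\end{lemma}

The proof starts from a sub-action, in the spirit of the Lipschitz Ma\~n\'e lemma
\cite{Bousch2,STY}, and then averages it to obtain a two-sided bound.

\begin{proof}
Fix a large integer $n$. By \eqref{conc},
$|\phi(x)-\phi(y)|\le C\omega_n(1+e^nd(x,y))$. We claim that every closed chain
$(x_i)_{i\in\mathbb Z/k}$, with jumps $\xi_i$, satisfies
\begin{equation}\label{chain}
\sum_i\phi(x_i)\le\eta\sum_i(1+e^n\xi_i),\qquad\text{where }\eta=C\omega_n .
\end{equation}
If all jumps are at most $\xi_0$, this follows from (S3) and \eqref{formula}. In
general, use (S1) to replace each larger jump by a chain of bounded length with
small jumps. Each replacement costs at most $C(1+\omega_ne^n)$. Since
$\omega_ne^n\ge\omega_0$ and $\xi_i>\xi_0$, enlarging the constant in $\eta$
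absorbs this cost.

Define
$$
v(x)=\sup\sum_{i=0}^{k-1}\big[\phi(x_i)-\eta-\eta e^nd(fx_i,x_{i+1})\big],
$$
the supremum being over all $k\ge1$ and all $x_0,\dots,x_k$ with $x_k=x$. Closing
up the chain and using \eqref{chain} shows that $v$ is finite. Clearly
$\Lip(v)\le\eta e^n$ and $v\circ f\ge v+\phi-\eta$. So $G=\phi+v-v\circ f$ has
zero periodic sums and satisfies
$$
G\le\eta,\qquad |G(x)-G(y)|\le C\omega_n(1+e^nd(x,y)).
$$
Given $x$, take $p$ from (S2) with $r=e^{-n}$. Its period is at most $Cn$, the sum
of $G$ over this period is zero, and $G\le\eta$. Hence $S_nG(p)\ge-Cn\omega_n$,
and the same bound holds at $x$. We conclude that $|S_nG|\le Cn\omega_n$.

The function $\tilde G(x)=\inf_y[G(y)+C\omega_ne^nd(x,y)]$ is within $C\omega_n$
of $G$ and has Lipschitz constant at most $Ce^n$. Put
$V=-v+\frac1n\sum_{k=1}^{n-1}S_k\tilde G$. Then $\Lip(V)\le e^{Cn}$ and
$$
\phi+V\circ f-V=G-\tilde G+\tfrac1nS_n\tilde G=O(\omega_n).
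$$
Take $n=\lfloor c_0N\rfloor$ with $c_0$ small, and add a normalising constant to
$V$. This gives (i) and (ii).

For (iii), put $U=V_{N'}-V_N$. Then $|U\circ f-U|\le C\eps_N$ and
$\Lip(U)\le2e^{bN}$. Joining two arbitrary points by (S1), with $r=e^{-(b+1)N}$,
shows that the oscillation of $U$ is at most $C_bN\eps_N$. Both measures are
probabilities, so $U$ vanishes somewhere.
\end{proof}

By (Q), $N\eps_N\to0$. So, for each fixed $K$,
\begin{equation}\label{almost}
f^n_*m_N=e^{o(1)}m_N\quad(|n|\le KN),\qquad m_{4N}=e^{o(1)}m_N ,
\end{equation}
where the factors tend to $1$ uniformly as $N\to\infty$.

\section{Renormalisation of mixing constants}\label{sren}

The aim of this section is to show that $m_N$ mixes at resolution $e^{-3N}$ in
time $O(N)$, with a constant independent of $N$. We fix $K\ge1$. Every $o(1)$
refers to $N\to\infty$ and is uniform in all other data except $K$. The open
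$\rho$-neighbourhood of a set $E$ is written $E^\rho$, with $E^0=E$.

\subsection{Boxes}
Put $\delta=e^{-2N}$ and
$$
Q(z,\rho)=\exp_z\{\xi^s+\xi^u:\ \xi^\iota\in E^\iota_z,\ |\xi^\iota|\le\rho\},
\qquad Q_z=Q(z,\delta).
$$
By Lemma \ref{lvol}(i), $V_N$ varies by $o(1)$ on sets of diameter $C\delta$. Let
$\rho=(1+o(1))\delta$. Then $m_N(Q(z,\rho))=e^{o(1)}m_N(Q_z)$. By continuity of
the splitting, the set $\{z:x\in Q(z,\rho)\}$ lies between two boxes
$Q(x,(1\pm o(1))\delta)$. Fubini's theorem therefore gives, for every Borel set $G$,
\begin{equation}\label{fubini}
\int m_N\big(G\mid Q(z,\rho)\big)\,dm_N(z)=e^{o(1)}m_N(G).
\end{equation}

\subsection{Holonomies between two scales}
Inside a box, past and future are almost independent up to time $KN$. To see this
we use the holonomies of a smooth approximation of $f$.

\begin{lemma}\label{lprod}
There are boxes $Q_z^+=Q(z,(1+o(1))\delta)$ such that, for all Borel sets $E,F$
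and all $0\le n,n'\le KN$,
$$
m_N\big(f^n(E^{\theta^n})\cap f^{-n'}(F^{\theta^{n'}})\mid Q_z^+\big)\ge
e^{-o(1)}\,m_N(f^nE\mid Q_z)\,m_N(f^{-n'}F\mid Q_z).
$$
\end{lemma}

\begin{proof}
It is enough to prove this for $m$. Mollify $f$ at the scale $\sigma=e^{-K'N}$.
This gives smooth Anosov diffeomorphisms $g$ that tend to $f$ in the $C^1$
topology and satisfy $d_{C^0}(g^{\pm1},f^{\pm1})\le C\sigma$. The derivatives
$Dg^{\pm1}$ have modulus of continuity $C\min(\omega(t),t/\sigma)$. Choose
$K'=K'(K)$ so that $d_{C^0}(g^k,f^k)\le\theta^{KN}/4$ for $|k|\le KN$.

The stable holonomy $x\mapsto x'$ of $g$ between transversals $\Delta$ and
$\Delta'$ is absolutely continuous, with Jacobian
$$
\prod_{k\ge0}\frac{|\det (Dg|T_{g^kx}g^k\Delta)|}{|\det (Dg|T_{g^kx'}g^k\Delta')|}
$$
(see \cite[Chapter III]{Mane}). Suppose that $d(x,x')\le C\delta$ and that both
transversals make an angle $o(1)$ with $E^u$. Replacing the tangent spaces in the
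product by the unstable spaces of $g$ changes it by a factor $e^{o(1)}$. Put
$r_k=C\delta\theta^k$. By Lemma \ref{lmod}, the logarithm of the Jacobian is at
most, in absolute value,
$$
o(1)+C\sum_{k\ge0}\Big[\min\big(\omega(r_k^{1/2}),r_k^{1/2}/\sigma\big)+r_k^\beta\Big]
\le o(1)+C\omega_N\log(1/\sigma)=o(1).
$$
Here we used the first entry of the minimum for $k\le C\log(1/\sigma)$, the
second for larger $k$, and $N\omega_N\to0$. The same holds for unstable
holonomies.

In the coordinates $(\xi^s,\xi^u)$, within distance $C\delta$ of $z$, the leaves
of $g$ are graphs of slope $o(1)$ over the axes. Let $a(x)\in E^s_z$ and
$b(x)\in E^u_z$ be the points where the unstable and the stable leaf of $x$,
respectively, meet the axes. Change coordinates in two steps:
$$
(\xi^s,\xi^u)\mapsto(\xi^s,b)\mapsto(a,b).
$$
For fixed $\xi^s$ the first step is a stable holonomy, and for fixed $b$ the
second is an unstable holonomy. By Fubini's theorem, $dm=e^{o(1)}c_z\,da\,db$ for
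a constant $c_z$.

Let $[x,y]$ be the point with coordinates $(a(x),b(y))$, and choose
$Q_z^+\supset[Q_z,Q_z]$. Let $X,Y\subset Q_z$ be compact. In the new coordinates,
$[X,Y]=a(X)\times b(Y)$, while $X\subset a(X)\times b(Q_z)$ and
$Y\subset a(Q_z)\times b(Y)$. Hence
$$
m([X,Y])\,m(Q_z^+)\ge e^{-o(1)}m(X)\,m(Y).
$$
Finally, $d(f^{-n}[x,y],f^{-n}x)\le C\delta\theta^n+\theta^{KN}/2<\theta^n$, and
likewise $d(f^{n'}[x,y],f^{n'}y)<\theta^{n'}$. The lemma follows on exhausting
$f^nE\cap Q_z$ and $f^{-n'}F\cap Q_z$ in measure by compact sets $X$ and $Y$.
\end{proof}

\subsection{Composition of mixing constants}

\begin{definition}
For $p\in[0,1]$, we say that $\cM_N(\rho,\rho';n,p)$ holds if
$$
m_N\big(E^\rho\cap f^{-n}(F^{\rho'})\big)\ge p\,m_N(E)\,m_N(F)
$$
for all Borel sets $E$ and $F$.
\end{definition}

This is a form of Doeblin's condition. It persists when $\rho$ or $\rho'$
increases, and it is trivial for $p=0$. The constants compose almost as they
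would for a Markov chain.

\begin{lemma}\label{lcomp}
Let $r=e^{-3N}$ and $0\le n,n'\le KN$. If $\cM_N(\rho,r;n,p)$ and
$\cM_N(r,\rho';n',p')$ hold, then so does
$$
\cM_N\big(\rho+\theta^n,\ \rho'+\theta^{n'};\ n+n',\ e^{-o(1)}(p+p'-pp')\big).
$$
\end{lemma}

\begin{proof}
Put $A(z)=m_N(f^n(E^\rho)\mid Q_z)$ and $B(z)=m_N(f^{-n'}(F^{\rho'})\mid Q_z)$.
The box $Q_z$ contains the $r$-neighbourhood of $Q(z,\delta-Cr)$. Apply the
hypotheses to this smaller box, and use \eqref{almost} and \eqref{fubini}. We
obtain numbers $\alpha=e^{-o(1)}m_N(E)$ and $\alpha'=e^{-o(1)}m_N(F)$ such that
$$
A\ge p\alpha,\qquad B\ge p'\alpha',\qquad
\int A\,dm_N\ge\alpha,\qquad\int B\,dm_N\ge\alpha' .
$$
Integrating $(A-p\alpha)(B-p'\alpha')\ge0$ gives
$\int AB\,dm_N\ge(p+p'-pp')\alpha\alpha'$. By Lemma \ref{lprod} and \eqref{fubini},
$$
m_N\big(f^n(E^{\rho+\theta^n})\cap f^{-n'}(F^{\rho'+\theta^{n'}})\big)
\ge e^{-o(1)}\int AB\,dm_N .
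$$
Now apply $f^{-n}$ and use \eqref{almost} once more.
\end{proof}

\begin{lemma}\label{lmix}
There is an integer $\tau$ such that $\cM_N(e^{-3N},e^{-3N};\tau N,1/2)$ holds
whenever $N$ is a sufficiently large power of $4$.
\end{lemma}

\begin{proof}
Write $r=e^{-3N}$ and $n=\tau N$. Take $\tau$ so large that
$\rho=\theta^n\le e^{-13N}$ and that (S1) applies with precision $r/4$ and time
$n$. Let $K=3\tau$, and let $p_N$ be the largest $p$ for which
$\cM_N(r/2,r/2;n,p)$ holds. By (S1), if $E$ and $F$ are non-empty, then
$E^{r/2}\cap f^{-n}(F^{r/2})$ contains a ball of radius $r\Lip(f)^{-n}/4$. So
$p_N>0$.

We apply Lemma \ref{lcomp} three times, writing $p'$ for a quantity of the form
$e^{-o(1)}(2p_N-p_N^2)$. Composing the property with itself gives
$\cM_N(r/2+\rho,r/2+\rho;2n,p')$. Composing this on the left with the trivial
property $\cM_N(0,r;n,0)$ gives $\cM_N(\rho,r/2+2\rho;3n,p')$. Composing on the
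right with $\cM_N(r,0;n,0)$ gives $\cM_N(2\rho,\rho;4n,p')$.

Since $2\rho\le e^{-12N}/2$ and $m_{4N}=e^{o(1)}m_N$, it follows that
$$
p_{4N}\ge\tfrac9{10}(2p_N-p_N^2)
$$
for all large $N$. The right side is at least $1.35\,p_N$ if $p_N\le1/2$, and it
exceeds $1/2$ if $p_N\ge1/2$. As $p_N>0$, the lemma follows.
\end{proof}

\section{Invariant densities}\label{sden}

We now turn the mixing estimate into bounds on the densities $e^{V_N}$. Fix a
power $b\ge4$ of $4$ with $e^2\Lip(f)^\tau\le e^{2b}$, and put
$$
N_j=b^j,\qquad \mu_j=m_{N_j},\qquad u_j=V_{N_{j+1}}-V_{N_j},\qquad a_j=N_j\eps_{N_j}.
$$
Condition (Q) gives $\sum a_j^2<\infty$. By Lemma \ref{lvol} and \eqref{conc},
\begin{equation}\label{uj}
\mu_{j+1}=e^{u_j}\mu_j,\qquad |u_j|\le Ca_j,\qquad
|u_j\circ f-u_j|+\|f_*\mu_j-\mu_j\|\le \frac{Ca_j}{N_j},\qquad a_j\ge ce^{-N_j},
\end{equation}
where $\|\cdot\|$ is total variation. All scale indices in this section are at
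least a large $j_0$. In particular $\mu_{j+1}\le\frac98\mu_j$. We write $\mu_j(g)$,
$\Var_j$ and $\Cov_j$ for the mean, variance and covariance under $\mu_j$.

\subsection{Time averages}
Let $\cL_j$ be the set of functions $g$ with $|g|\le1$ and $\Lip(g)\le e^{2N_j}$.
The operator $P_jg=\frac12(g+g\circ f^{\tau N_j})$ maps $\cL_j$ into $\cL_{j+1}$.
For $g\in\cL_i$ and $k\ge i$, put $g_k=P_{k-1}\cdots P_ig\in\cL_k$. This is a
convex combination of functions $g\circ f^n$ with $0\le n\le CN_k$.

\begin{lemma}\label{lvar}
If $g\in\cL_i$ and $k\ge i$, then $\Var_k(g_k)\le C(4/5)^{k-i}$.
\end{lemma}

\begin{proof}
Let $g\in\cL_j$, $n=\tau N_j$ and $\eta=e^{-N_j}$. For $t<t'$, apply Lemma
\ref{lmix} to $E=\{g>t'\}$ and $F=\{g<t\}$. Their $e^{-3N_j}$-neighbourhoods lie
in $\{g>t'-\eta\}$ and $\{g<t+\eta\}$. Integration over $t<t'$ gives
$$
\int(g-g\circ f^n+2\eta)_+^2\,d\mu_j\ge
\frac12\iint(g(x)-g(y))_+^2\,d\mu_j\,d\mu_j=\frac12\Var_j(g).
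$$
Adding the same inequality for $-g$, we get
$\mu_j((g-g\circ f^n)^2)\ge\Var_j(g)-C\eta$. With $\bar g=g-\mu_j(g)$, the
parallelogram identity and \eqref{almost} give
\begin{align*}
\mu_j\big((P_j\bar g)^2\big)
&=\tfrac12\mu_j(\bar g^2)+\tfrac12\mu_j(\bar g^2\circ f^n)
-\tfrac14\mu_j\big((g-g\circ f^n)^2\big)\\
&\le\big(\tfrac34+o(1)\big)\Var_j(g)+C\eta .
\end{align*}
Since $\mu_{j+1}=e^{o(1)}\mu_j$, we have
$\Var_{j+1}(P_jg)\le\frac45\Var_j(g)+Ce^{-N_j}$. Iterating this inequality proves
the lemma.
\end{proof}

\subsection{Correlations between scales}
A function of a coarse scale averages out in a time during which $u_j$ hardly
changes. This makes the two almost uncorrelated.

\begin{lemma}\label{lcov}
There is $\vartheta\in(0,1)$ such that, for all $g\in\cL_i$,
\begin{enumerate}
\item $|\mu_{j+1}(g)-\mu_j(g)|\le Ca_j\vartheta^{j-i}$ if $j\ge i$;
\item $\mu_J(|g_k-\mu_k(g_k)|)\le C\vartheta^{k-i}$ if $k\ge i$ and $J\ge2k-i$;
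\item $|\Cov_J(g,u_j)|\le Ca_j\vartheta^{j-i}$ if $J\ge j\ge i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We allow $\vartheta$ to increase from one part to the next.

(i) Let $k=\lceil(i+j)/2\rceil$. By \eqref{uj}, replacing $g$ by $g_k$ changes
$\mu_j(g)$ and $\mu_{j+1}(g)$ by at most $Ca_jN_k/N_j$. Since
$\mu_j(e^{u_j}-1)=0$,
$$
|\mu_{j+1}(g_k)-\mu_j(g_k)|\le Ca_j\Var_j(g_k)^{1/2}.
$$
By Lemma \ref{lvar},
$\Var_j(g_k)\le C(9/8)^{j-k}(4/5)^{k-i}\le C(9/10)^{(j-i)/2}$.

(ii) Let $l=2k-i$ and $H=\frac12|g_k-\mu_k(g_k)|\in\cL_k$. By (i),
$\mu_J(H)\le\mu_l(H)+C\vartheta^{l-k}$. By Lemma \ref{lvar},
$\mu_l(H^2)\le C(9/8)^{l-k}(4/5)^{k-i}=C(9/10)^{k-i}$.

(iii) Let $k=\lfloor(i+j)/2\rfloor$ and $X=u_j-\mu_J(u_j)$. By \eqref{uj},
$$
\mu_J\big((g\circ f^n)X\big)=\mu_J\big((gX)\circ f^n\big)+O(na_j/N_j)
=\mu_J(gX)+O(na_j/N_j).
$$
So $\mu_J(gX)=\mu_J(g_kX)+O(a_jN_k/N_j)$. By (ii),
$|\mu_J(g_kX)|\le Ca_j\vartheta^{k-i}$.
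\end{proof}

\subsection{Exponential moments}
The next proof follows the Azuma--Hoeffding argument, with a truncated
exponential to absorb the correlations.

\begin{lemma}\label{lexp}
For every $q<\infty$, we have $\sup_J\mu_J\big(e^{q|V_{N_J}|}\big)<\infty$.
\end{lemma}

\begin{proof}
We first bound the means. From $\mu_{j+1}(e^{-u_j})=1$ we get
$|\mu_{j+1}(u_j)|\le Ca_j^2$. By \eqref{uj} and Lemma \ref{lvol}(i),
$u_j/(Ca_j)\in\cL_{j+1}$. So Lemma \ref{lcov}(i) gives
\begin{equation}\label{means}
\sum_{j<J}|\mu_J(u_j)|\le C\sum_{j\le l}a_ja_l\vartheta^{l-j}\le C\sum_ja_j^2 .
\end{equation}

Let $q\ge1$ and $y\ge1$. We shall choose a large $j_1$, depending only on $q$,
with $qa_j\le1$ for $j\ge j_1$. The constants below do not depend on $q$, $y$,
$j_1$ or $J$. For $j_1\le j\le J$, put
$$
X_j=u_j-\mu_J(u_j),\qquad Y_j=\sum_{j_1\le i<j}X_i,\qquad
\Phi(t)=\frac1{e^{-qt}+e^{-qy}},\qquad Z_j=\mu_J(\Phi(Y_j)).
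$$
We have $\Phi\le e^{qy}$, $0\le\Phi'\le q\Phi$ and $|\Phi''|\le q^2\Phi$. By
Taylor's theorem and $\mu_J(X_j)=0$,
$$
Z_{j+1}\le(1+Cq^2a_j^2)Z_j+\sum_{j_1\le i<j}\mu_J(X_jG_i),
\qquad\text{where } G_i=\Phi'(Y_{i+1})-\Phi'(Y_i).
$$
Now $|G_i|\le Cq^2a_i\Phi(Y_i)$ and $\Lip(G_i)\le Cq^2e^{qy}e^{N_{i+1}}$. Hence
$G_i/(Cq^2a_ie^{qy})\in\cL_{i+1}$. The direct estimate and Lemma \ref{lcov}(iii)
together give
$$
|\mu_J(X_jG_i)|\le Cq^2a_ia_j\min\big(Z_i,\ e^{qy}\vartheta^{j-i}\big).
$$
Choose an integer $\ell\le Cqy$ with $e^{qy}\vartheta^{\ell/2}\le1$, and put
$Z_j^*=\max_{i\le j}Z_i$. Then, with all sums restricted to $i\ge j_1$,
$$
Z^*_{j+1}\le Z_j^*\Big(1+Cq^2\sum_{j-\ell\le i\le j}a_ia_j\Big)
+Cq^2\sum_{i<j-\ell}a_ia_j\vartheta^{(j-i)/2}.
$$
Let $\sigma^2=\sum_{j\ge j_1}a_j^2$. Since $Z_{j_1}\le1$, iteration and the
Cauchy--Schwarz inequality give
$$
Z_J\le(1+Cq^2\sigma^2)\exp(Cq^3y\sigma^2).
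$$
Choose $j_1$ with $Cq^2\sigma^2\le1/2$, so that $Z_J\le2e^{qy/2}$. As
$\Phi(t)\ge e^{qy}/2$ for $t\ge y$, we obtain $\mu_J\{Y_J\ge y\}\le4e^{-qy/2}$.
The same argument applies to $-Y_J$.

By \eqref{means}, $V_{N_J}-Y_J$ is bounded uniformly in $J$. So
$\mu_J(e^{q|V_{N_J}|/4})$ is bounded, and $q$ was arbitrary.
\end{proof}

\begin{lemma}\label{lacip}
The diffeomorphism $f$ preserves an ergodic probability measure $hm$ with
$h,1/h\in L^q(m)$ for all $q<\infty$.
\end{lemma}

\begin{proof}
Let $h_J=e^{V_{N_J}}$. By Lemma \ref{lexp}, $m(h_J^t)=\mu_J(h_J^{t-1})$ is bounded
in $J$ for every real $t$. Let $h$ be a weak limit of a subsequence in $L^2(m)$.
For $|t|\ge1$ the function $x\mapsto x^t$ is convex, so $m(h^t)<\infty$ by weak
lower semicontinuity. The probability measure $\mu=hm$ is invariant by \eqref{uj}.

Let $g\in\cL_i$. By Lemma \ref{lcov}(ii), $\mu(|g_k-\mu_k(g_k)|)\to0$. The
functions $g_k$ and $g$ have the same conditional expectation on the invariant
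$\sigma$-algebra, and this expectation is therefore constant. Every Lipschitz
function is a multiple of such a $g$, so $\mu$ is ergodic.
\end{proof}

\section{Realisations beyond the thresholds}\label{sreal}

This section contains the three families of examples. Let $m$ be Lebesgue measure
on $\T^2$, and let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
Its eigenvalues are $\lambda>2$ and $1/\lambda$, with orthonormal eigenvectors
$e_u$ and $e_s$. We write $k_\iota=k\cdot e_\iota$, and $\partial_\iota$ for the
derivative along $e_\iota$. The slope of $e_u$ is a quadratic irrational, so
$|k_u|\ge c/|k|$ for non-zero $k\in\mathbb Z^2$.

\subsection{Slowly varying polynomials}

\begin{lemma}\label{lblock}
There is $C_0\ge1$ such that, for every large $N$, there is a real trigonometric
polynomial $w$ with frequencies of norm at most $e^{C_0N}$ and
$$
m(w)=0,\qquad |w|\le1,\qquad |w\circ A-w|\le3/N,\qquad m(w^2)\ge c .
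$$
\end{lemma}

\begin{proof}
By continuity in the radius, there is a disc $B$ with
$m(\bigcup_{|n|\le N}A^{-n}B)=1/10$. Put
$$
F(x)=\max_{n\in\mathbb Z}\ \min\big(1,(2-|n|/N)_+\big)\,\big(1-N^2d(A^nx,B)\big)_+ .
$$
Then $0\le F\le1$, $|F\circ A-F|\le1/N$ and $\Lip(F)\le e^{CN}$. Moreover $F=1$
on a set of measure $1/10$, and $F=0$ outside a set of measure $3/10+O(1/N)$. A
Fej\'er mean of $F$ of degree $e^{CN}$ takes values in $[0,1]$ and lies within
$1/N$ of $F$. Subtracting its integral gives $w$.
\end{proof}

\subsection{Riesz products}

\begin{lemma}\label{lriesz}
If \textup{(Q)} fails, there is a $C^{1,\omega}$ Anosov diffeomorphism of $\T^2$
that satisfies \eqref{formula} and has no geometric measure.
\end{lemma}

\begin{proof}
\emph{The products.} Let $N_j=b^j$ and $D_j=e^{C_0N_j}$ for $j\ge j_0$. The
integer $b\ge4$ is fixed below, and $j_0$ is then taken large. Let $w_j$ be the
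polynomial of Lemma \ref{lblock} for $N_j$, composed with $A^L$, where
$D_j^7\le\lambda^L<\lambda D_j^7$. It retains the four displayed properties in
that lemma. Every non-zero frequency $k$ of $w_j$ or of $w_j^2$ satisfies
$$
|k_u|\ge cD_j^6,\qquad |k_s|\le2D_j^{-6},\qquad |k|\le CD_j^8 .
$$
Since $D_{j-1}^8\le D_j^2$, frequencies with different indices cannot cancel. So,
for any finite family of polynomials $p_j$ of degree at most two,
\begin{equation}\label{indep}
m\Big(\prod_jp_j(w_j)\Big)=\prod_jm\big(p_j(w_j)\big).
\end{equation}

Given numbers $\alpha_j\in[0,1/2]$, put $\rho_j=\prod_{i=j_0}^j(1+\alpha_iw_i)$.
The absolute values of the Fourier coefficients of $\rho_{j-1}w_j$ sum to at most
$\prod_{i=j_0}^j10D_i^2\le D_j^3$. Its frequencies satisfy $|k_u|\ge cD_j^6$ and
$|k_s|\le1$. Hence there is a trigonometric polynomial $\Xi_j$ with
$$
\partial_u\Xi_j=\rho_{j-1}w_j,\qquad |\Xi_j|+|\partial_s\Xi_j|\le1/D_j .
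$$

\emph{The diffeomorphism.} Put $\xi_j=\sum_{i=j_0}^j\alpha_i\Xi_i$,
$\zeta_j=\partial_s\xi_j$ and $H_j(x)=x+\xi_j(x)e_u$. The map $H_j$ is homotopic
to the identity and has Jacobian $\rho_j\ge2^{-j}$. So it is a diffeomorphism,
and $\Lip(H_j^{-1})\le D_j$. Let $f_j=H_jAH_j^{-1}$, with $f_{j_0-1}=A$. In the
basis $(e_u,e_s)$ we have $Df_j=B_j\circ H_j^{-1}$, where
$$
B_j=\begin{pmatrix}\lambda R_j&\lambda^{-1}\zeta_j\circ A-\lambda R_j\zeta_j\\
0&\lambda^{-1}\end{pmatrix},\qquad R_j=\frac{\rho_j\circ A}{\rho_j}.
$$
The frequency bounds show that $\Lip(B_j)$ and $\Lip(Df_j)$ are at most
$D_j^{C_1}$, with $C_1$ independent of $b$ and of the $\alpha_i$. Fix
$b\ge2C_1+4$.

We have $|\log R_j-\log R_{j-1}|\le6\alpha_j/N_j$ and
$|\zeta_j-\zeta_{j-1}|\le\alpha_j/D_j$. Also
$d_{C^0}(H_j^{-1},H_{j-1}^{-1})\le D_{j-1}\alpha_j/D_j$. Therefore
\begin{equation}\label{incr}
\|Df_j-Df_{j-1}\|\le C\alpha_j/N_j+D_{j-1}^{C_1+1}\alpha_j/D_j\le C\alpha_j/N_j .
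\end{equation}
So $f_j$ converges in $C^1$ to a map $f$. For large $j_0$ this map is $C^1$ close
to $A$, and hence is an Anosov diffeomorphism. The limit $H=\lim H_j$ is close to
the identity and satisfies $HA=fH$. By expansivity of $A$, it is a homeomorphism.
The function $(\log\det Df)\circ H=\lim\log R_j$ is a uniform limit of
coboundaries, so $f$ satisfies \eqref{formula}.

\emph{The modulus.} Put $t_j=D_j^{-C_1-1}$ and
$\bar\alpha_j=N_j(\omega(t_j)-\omega(t_{j+1}))$. Since (Q) fails,
$\sum(N_j\omega(t_j))^2=\infty$. Since
$N_j\omega(t_j)=\sum_{l\ge j}b^{j-l}\bar\alpha_l$, Young's inequality gives
$\sum\bar\alpha_j^2=\infty$. Take $\alpha_j=\min(1/2,\bar\alpha_j)$ if
$\bar\alpha_j\ge2^{-j}$, and $\alpha_j=0$ otherwise. Then $\sum\alpha_j^2=\infty$.

If $\alpha_j\ne0$, then $\omega(t_j)\ge2^{-j}/N_j\ge1/D_j$, and so
$\Lip(Df_j)\le\omega(t_j)/t_j$. Given $t=d(x,y)>0$, let $j$ be the largest index
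with $\alpha_j\ne0$ and $t_j\ge t$, or $j=j_0-1$ if there is none. By concavity
and \eqref{incr},
$$
\|Df(x)-Df(y)\|\le t\Lip(Df_j)
+C\sum_{l:\,t_l<t}\big(\omega(t_l)-\omega(t_{l+1})\big)\le C\omega(t).
$$

\emph{Singularity.} The measure $\nu=H^{-1}_*m$ is the weak limit of $\rho_jm$.
We apply Zygmund's argument for Riesz products \cite[\S V.7]{Zyg}. Let
$\sigma_j^2=m(w_j^2)\ge c$. By \eqref{indep}, the $w_j$ are uncorrelated under
both $m$ and $\nu$, with means $0$ and $\alpha_j\sigma_j^2$ respectively. Hence
$$
\sum_{j\le J}\alpha_jw_j\Big/\sum_{j\le J}\alpha_j^2\sigma_j^2
$$
tends to $0$ in $L^2(m)$ and to $1$ in $L^2(\nu)$. So $m\perp\nu$.

Suppose that $f$ has a geometric measure $\mu$. The triangular form of $Df$ shows
that its negative Lyapunov exponent is $-\log\lambda$. By (P2), its entropy is
$\log\lambda$. The only measure of maximal entropy of $A$ is $m$, so
$m=H_*^{-1}\mu\ll\nu$. This is a contradiction.
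\end{proof}

\subsection{Horseshoes with prescribed gaps}\label{sgaps}
Take two distinct, nearby periodic points of $A$, and let $F$ be a positive power
of $A$ that fixes both. Its eigenvalues are $\kappa>2$ and $1/\kappa$. Choose
affine coordinates $(u,s)$ along the eigendirections in which the two points are
$(0,0)$ and $(1,1)$. We may assume that $[-2,3]^2$ is embedded in $\T^2$. With
$T_iu=i+\kappa(u-i)$ for $i=0,1$, we have $F(u,s)=(T_iu,T_i^{-1}s)$ on
$T_i^{-1}[0,1]\times[0,1]$.

Suppose that we are given a slope $\varkappa\in\{2,\kappa\}$ and positive numbers
$g_0,g_1,\dots$ such that
\begin{equation}\label{gaps}
0\le\frac{g_n}{g_{n+1}}-\varkappa\le C\omega(g_{n+1}),\qquad
\sum_{n\ge0}2^ng_n\le1,\ \text{ with equality if }\varkappa=\kappa .
\end{equation}
Starting from $[0,1]$, remove a central gap of length $g_n$ from each of the $2^n$
intervals of level $n$. Let $K$ be the resulting Cantor set, and let $I_0$ and
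$I_1$ be the intervals of level one.

Following \cite{Bowen75}, we define $\tilde T_i:I_i\to[0,1]$ by its derivative.
This equals $\varkappa$ on $K$. On a gap $(x,x+g_{n+1})$ it equals
$$
\varkappa+\Big(\frac{g_n}{g_{n+1}}-\varkappa\Big)\,\varphi\Big(\frac{u-x}{g_{n+1}}\Big),
$$
where $\varphi\ge0$ is a smooth bump supported in $(0,1)$ with integral one. The
same bump is used in all but finitely many gaps. Each gap is sent to an interval
of the length of the gaps of the preceding level. Since $\varkappa=2$ whenever
$K$ has positive length, $\tilde T_i$ maps $I_i$ onto $[0,1]$ and $K\cap I_i$ onto
$K$. In the closure of a gap of length $g$,
$$
|\tilde T_i'(u)-\tilde T_i'(u')|\le C\omega(g)|u-u'|/g\le C\omega(|u-u'|).
$$
Comparing other pairs of points through the endpoints of their gaps, we see that
$\tilde T_i$ is $C^{1,\omega}$.

Extend the maps $T_i^{-1}\tilde T_i$ from $I_0\cup I_1$ to an increasing
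$C^{1,\omega}$ diffeomorphism $\Gamma$ of $\mathbb R$ that is the identity outside
$[-1,2]$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on
$[0,1]$ and vanishes outside $[-1,2]$. Put
$$
G_u(u,s)=\big(u+\chi(s)(\Gamma u-u),\,s\big),\qquad
G_s(u,s)=\big(u,\,s+\chi(u)(\Gamma^{-1}s-s)\big),
$$
and extend both by the identity. Then $f=G_sFG_u$ is a $C^{1,\omega}$
diffeomorphism of $\T^2$, and
$$
f(u,s)=(\tilde T_iu,\tilde T_i^{-1}s)\qquad\text{on }I_i\times[0,1].
$$
So $K\times K$ is a Smale horseshoe on which
$Df=\operatorname{diag}(\varkappa,1/\varkappa)$.

\begin{lemma}\label{lthin}
If \textup{(D)} fails, there is a $C^{1,\omega}$ Smale horseshoe that satisfies
\eqref{formula} and has zero Hausdorff measure.
\end{lemma}

\begin{proof}
Take $\varkappa=\kappa$ and $L>\log\kappa$. Let
$g_n=c\,\kappa^{-n}\exp(-\sum_{k\le n}\omega_{Lk})$, with $c$ chosen so that
$\sum2^ng_n=1$. For large $n$ we have $g_n\ge e^{-Ln}$, so \eqref{gaps} holds. By
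(P1), $\delta_s=\delta_u=\log2/\log\kappa$, and \eqref{formula} follows. The
intervals of level $n$ have length $\sum_{k\ge n}2^{k-n}g_k\le Cg_n$. This is
$o(\kappa^{-n})$ because (D) fails. Thus $K\times K$ is covered by $4^n$ squares
of side $o(\kappa^{-n})$, while $\kappa^{\delta_s+\delta_u}=4$.
\end{proof}

\begin{lemma}\label{lfat}
If \textup{(L)} fails, there is a $C^{1,\omega}$ Anosov diffeomorphism of $\T^2$
that has a geometric measure and violates \eqref{formula}.
\end{lemma}

\begin{proof}
Since (L) fails, $\sum e^{-LW_n}<\infty$ for some $L$. Take $\varkappa=2$, a large
$n_0$, and
$$
g_n=(1-2/\kappa)\kappa^{-n}\quad(n\le n_0),\qquad
g_n=\eta\,2^{-n}e^{-LW_n}\quad(n>n_0).
$$
For large $n$ we have $g_n\ge e^{-n}$. So, if $\eta$ is small, \eqref{gaps} holds
with $\sum2^ng_n<1$. Then $K\times K$ has positive area, and the Jacobian of $f$
equals one on it. The normalised area on $K\times K$ is therefore an absolutely
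continuous invariant measure.

We next arrange that $f$ is Anosov. On $I_0\cup I_1$ we have $\Gamma'\ge2/\kappa$.
The gaps up to level $n_0$ are those of the affine horseshoe of $F$. So $\Gamma$
preserves each of them, and it preserves each interval of level $n_0+1$. In these
finitely many gaps, choose the bumps close to $1$ in $L^1$. Given $\eps>0$, we can
in this way choose $n_0$, the bumps and the extension of $\Gamma$ so that
$$
\Gamma'\ge\frac3{2\kappa},\qquad \|\chi'\|_\infty\|\Gamma-\mathrm{id}\|_\infty\le\eps .
$$
At every point of $\T^2$, the derivative $Df$ then sends a vector $(v_u,v_s)$ to
$(v_u',v_s')$, where
$$
v_u'=av_u+\kappa\eps_1v_s,\qquad v_s'=\eps_2v_u'+a'v_s,
$$
with $a\ge3/2$, $0<a'\le2/3$ and $|\eps_1|,|\eps_2|\le\eps$. If
$\kappa\eps\le1/6$, this gives
$\max(|v_u|,|v_s'|)\le\frac56\max(|v_u'|,|v_s|)$. Hence the cone $|v_s|\le|v_u|$
is strictly invariant and expanded by $Df$, and the opposite cone is strictly
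invariant and expanded by $Df^{-1}$. So $f$ is Anosov.

Like every Anosov diffeomorphism of $\T^2$, the map $f$ is transitive and has dense
periodic points. Choose one outside $K\times K$. If it satisfies \eqref{formula},
change its Jacobian by composing $f$ with a smooth diffeomorphism that is $C^1$
close to the identity, fixes the point and is supported near it. The measure on
$K\times K$ remains invariant.
\end{proof}

\section{Geometric measures and eigenvalues}\label{sfinal}

It remains to combine the lemmas.

\begin{proof}[Proof of Theorem \ref{thmQ}]
By Lemma \ref{lacip}, (i) implies (ii), and the measure obtained has the stated
properties. It is ergodic and equivalent to the volume, so it is the only
geometric measure. Anosov diffeomorphisms of $\T^2$ are transitive, so (ii)
implies (iii). By Lemma \ref{lriesz}, (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
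Under (D), Lemma \ref{ldini} gives an invariant measure with
$\mu(B(x,r))\asymp r^{\delta_s+\delta_u}$ on $\Lambda$. Such a measure lies
between two constant multiples of the Hausdorff measure on $\Lambda$
\cite[Proposition 4.9]{Fal}. If (D) fails, the horseshoe of Lemma \ref{lthin} has
zero Hausdorff measure, and so it carries no geometric measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
Assume (L). By Lemma \ref{leq}, a lift of the geometric measure to $\Theta$ is an
equilibrium state for both $\delta_u\psi_u\circ\pi$ and $\delta_s\psi_s\circ\pi$,
and both potentials have pressure zero. By \eqref{dist} and Lemma \ref{lcommon},
their periodic sums agree. This is \eqref{formula}. The second assertion is Lemma
\ref{lfat}.
\end{proof}

Corollary \ref{cor} follows from the three theorems, because each of (D) and (Q)
implies (L).

\begin{thebibliography}{99}

\bibitem{Ber} H. Berbee, Chains with infinite connections: uniqueness and Markov
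representation. \emph{Probab. Theory Related Fields} 76 (1987), 243--253.

\bibitem{Bouk} H. Boukhecham, SRB measures for hyperbolic attractor in low
regularity. arXiv:2205.15590.

\bibitem{Bousch1} T. Bousch, La condition de Walters. \emph{Ann. Sci. \'Ecole
Norm. Sup.} 34 (2001), 287--311.

\bibitem{Bousch2} T. Bousch, Le lemme de Ma\~n\'e--Conze--Guivarc'h pour les
syst\`emes amphi-dynamiques rectifiables. \emph{Ann. Fac. Sci. Toulouse Math.} 20
(2011), 1--14.

\bibitem{Bowen74} R. Bowen, Some systems with unique equilibrium states.
\emph{Math. Systems Theory} 8 (1974), 193--202.

\bibitem{Bowen75} R. Bowen, A horseshoe with positive measure. \emph{Invent.
Math.} 29 (1975), 203--204.

\bibitem{BowenLN} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of
Anosov Diffeomorphisms}. Lecture Notes in Math. 470, Springer, 1975.

\bibitem{DGT} N. Ding, S. Gan and Y. Tong, SRB measures for $C^{1+\mathrm{Dini}}$
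diffeomorphisms. arXiv:2607.13530.

\bibitem{Fal} K. Falconer, \emph{Fractal Geometry}. Wiley, 1990.

\bibitem{JZ} O. Jenkinson and H. Zhao, Sharpness of the Dini condition in
Liv\v sic's theorem and the Ma\~n\'e lemma. arXiv:2611.38520.

\bibitem{Kak} S. Kakutani, On equivalence of infinite product measures.
\emph{Ann. of Math.} 49 (1948), 214--224.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory
of Dynamical Systems}. Cambridge University Press, 1995.

\bibitem{Kos} Z. Kosloff, Conservative Anosov diffeomorphisms of $\T^2$ without an
absolutely continuous invariant measure. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54
(2021), 69--131.

\bibitem{LS} A. N. Liv\v sic and Ja. G. Sinai, On invariant measures compatible
with the smooth structure for transitive U-systems. \emph{Soviet Math. Dokl.} 13
(1972), 1656--1659.

\bibitem{Mane} R. Ma\~n\'e, \emph{Ergodic Theory and Differentiable Dynamics}.
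Springer, 1987.

\bibitem{MM} H. McCluskey and A. Manning, Hausdorff dimension for horseshoes.
\emph{Ergodic Theory Dynam. Systems} 3 (1983), 251--260.

\bibitem{Pav} R. Pavlov, On non-uniform specification and uniqueness of the
equilibrium state in expansive systems. arXiv:1702.02870.

\bibitem{PR} A. A. Pinto and D. A. Rand, Geometric measures for hyperbolic sets on
surfaces. Stony Brook IMS Preprint 2006/03, arXiv:math/0605402.

\bibitem{RY} C. Robinson and L.-S. Young, Nonabsolutely continuous foliations for
an Anosov diffeomorphism. \emph{Invent. Math.} 61 (1980), 159--176.

\bibitem{STY} X. Su, Ph. Thieullen and W. Yu, Lipschitz sub-actions for locally
maximal hyperbolic sets of a $C^1$ map. \emph{Discrete Contin. Dyn. Syst.} 44
(2024).

\bibitem{ST} W. Sun and X. Tian, Dominated splitting and Pesin's entropy formula.
\emph{Discrete Contin. Dyn. Syst.} 32 (2012), 1421--1434.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed. Cambridge
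University Press, 1959.

\end{thebibliography}

\end{document}
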